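\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}

\title{Kink webs and the classification of exponential-polynomial Cole--Hopf solutions of the new $(2+1)$-dimensional Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper concerns the $(2+1)$-dimensional Burgers equation
\begin{equation*}
u_{xt}+\left(u_{t}+uu_{x}-\nu u_{xx}\right)_{y}+3\left(u_{x}\partial_{x}^{-1}u_{y}\right)_{x}=0,
\end{equation*}
for which Benoudina and Bessaad found four Lie-invariant solutions. We show that the Cole--Hopf substitution $u=-\frac{\nu}{2}(\ln f)_x$ turns every common solution $f$ of a heat equation and a telegraph equation into a solution of its potential form. We then determine all solutions for which $f$ is an exponential polynomial in $x$, with constant exponents and with coefficients entire in $y$ and analytic in $t$. There is no bound on the number of terms or on their degrees. The solutions form four explicit families. They include webs of arbitrarily many nonparallel kinks, and lumps that blow up in arbitrarily short time from arbitrarily small data. A solution of this class that is regular for all time is either independent of $y$ or a multi-kink.
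\end{abstract}

\section{Introduction}

The Burgers equation
\begin{equation}\label{Burgers}
u_{t}+uu_{x}=\nu u_{xx}
\end{equation}
is the basic model of nonlinear steepening against viscosity \cite{Bateman,Burgers}. Hopf \cite{Hopf} and Cole \cite{Cole} solved it by writing $u$ as a multiple of the logarithmic derivative of a solution of the heat equation. Finite sums of exponentials then describe the fusion of kinks \cite{WTL}. Extensions of Eq.~\eqref{Burgers} to two space dimensions need not be linearizable, although some of them have subfamilies of solutions governed by the heat equation \cite{KPS,VPS}. Their solitary waves are usually sought by symmetry reduction, or by inserting a trial function of fixed size into a logarithmic substitution \cite{HG}.

Following Lou's construction with recursion operators \cite{Lou}, Benoudina and Bessaad \cite{BB} introduced the equation
\begin{equation}\label{new}
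u_{xt}+\left(u_{t}+uu_{x}-\nu u_{xx}\right)_{y}+3\left(u_{x}\partial_{x}^{-1}u_{y}\right)_{x}=0,
\end{equation}
where $\partial_x^{-1}=\int_{-\infty}^x$. We take $\nu>0$. They worked with its potential form
\begin{equation}\label{pot}
w_{xxt}+\left(w_{xt}+w_{x}w_{xx}-\nu w_{xxx}\right)_{y}+3\left(w_{xx}w_{y}\right)_{x}=0,\qquad u=w_x,
\end{equation}
and so do we. A solution of Eq.~\eqref{pot} gives one of Eq.~\eqref{new} when $w_y\to0$ as $x\to-\infty$. Four solutions were obtained in \cite{BB} by Lie reduction. One is independent of $y$, two have a single pole in $x$, and the last is a single plane kink. We know of no other exact solutions in the literature.

The last three solutions have the form $w=-\frac{\nu}{2}\ln f$ with
\begin{equation}\label{class}
f=\sum_{i=1}^{N}p_i\,e^{k_ix},
\end{equation}
where the $k_i$ are distinct complex constants and the $p_i$ are nonzero polynomials in $x$ whose coefficients depend on $y$ and $t$. Our main result, Theorem~\ref{main}, lists \emph{all} such solutions with coefficients entire in $y$ and analytic in $t$. The class contains every $f$ built by sums and products from polynomials and from exponential, sine and cosine functions of linear forms in $x,y,t$. It therefore covers the usual trial functions for multi-kinks, lumps, breathers and their interactions, at every order. Two of the four families in the list come from a linear system hidden in Eq.~\eqref{pot}.

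Several of the ideas we use come from earlier work. Linear superposition of exponential waves in bilinear equations was studied by Ma and Fan \cite{MaFan}, and resonant webs of the KP equation by Biondini and Kodama \cite{BK}. Our local expansions are those of the Painlev\'e test \cite{WTC} and of pole dynamics \cite{CC}. Eremenko \cite{Eremenko} passed from such expansions to a complete list of meromorphic travelling waves of the Kuramoto--Sivashinsky equation. The factorization of exponential sums goes back to Ritt \cite{Ritt}, and the dimension count in Lemma~\ref{curved} is in the spirit of Ax \cite{Ax}.

The linear system and the four families are derived in Section~\ref{sec2}. Section~\ref{sec3} proves that the list is complete and describes the resulting waves. Section~\ref{sec4} concludes.

\section{Derivation of a linear system and four families of solutions}\label{sec2}

Put $\tau=\nu t/2$, $w=-\frac{\nu}{2}W$ and $W=\ln f$. A dot denotes $d/d\tau$, and $D=\partial_x+\partial_y$. Eq.~\eqref{pot} becomes
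\begin{equation}\label{E}
\partial_x\cE=0,\qquad \cE=W_{x\tau}+W_{y\tau}-W_xW_{xy}-3W_{xx}W_y-2W_{xxy}.
\end{equation}
We call $f$ a \emph{solution} if Eq.~\eqref{E} holds where $f\ne0$. Define
\begin{equation*}
A=\frac{f_\tau+f_{xx}}{f}=W_\tau+W_{xx}+W_x^2,\qquad
B=\frac{f_{xx}+3f_{xy}}{f}=W_{xx}+W_x^2+3(W_{xy}+W_xW_y).
\end{equation*}
Differentiation gives the identity
\begin{equation}\label{key}
\cE=DA-B_x .
\end{equation}

\begin{proposition}\label{linear}
Let $a$ be a constant and $b(y)$ a smooth function. Every smooth $f\not\equiv0$ satisfying
\begin{equation}\label{system}
f_\tau+f_{xx}=3af_x,\qquad (\partial_x-a)(\partial_x+3\partial_y-2a)f=3b'(y)f
\end{equation}
is a solution.
\end{proposition}

\begin{proof}
The system says that $A=3aW_x$ and $B=3aDW+3b'-2a^2$. Hence $DA=B_x$.
\end{proof}

For $k\neq a$, the system \eqref{system} is satisfied by
\begin{equation}\label{Ek}
E(k)=\exp\left(kx+(3ak-k^2)\tau+\frac{2a-k}{3}\,y+\frac{b(y)}{k-a}\right)
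\end{equation}
and by its derivatives in $k$. For $b=0$ the last term of the exponent is omitted and $k=a$ is allowed.

Further solutions have a profile whose shape does not depend on $y$. Let
\begin{equation}\label{profile}
f=e^{\Lambda(y,\tau)}F(z,\tau),\qquad z=x+\psi(y),\qquad q=\psi',\qquad l=\Lambda_y .
\end{equation}
Substitution in Eq.~\eqref{E} gives
\begin{equation}\label{profileE}
\cE=l_\tau+\partial_z\,\frac{(1+q)F_\tau-2qF_{zz}-3lF_z}{F}.
\end{equation}

Proposition~\ref{linear} yields families I and II below, and Eq.~\eqref{profileE} yields III and IV. The functions $b(y)$, $\phi(y)$, $\psi(y)$ and $\sigma(\tau)$ are arbitrary.

\medskip
\noindent\textbf{I. Webs.} The finite sums with constant coefficients
\begin{equation*}
f=\sum_{i,n}c_{in}\,(\partial_k^nE)(k_i),\qquad k_i\ne a .
\end{equation*}

\noindent\textbf{II. Separated solutions.} The solutions of \eqref{system} with $b=0$ given by
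\begin{equation*}
f=\phi(y)\,e^{ax+2a^2\tau}+e^{2ay/3}F(x-y/3,\tau),\qquad F_\tau+F_{zz}=3aF_z .
\end{equation*}

\noindent\textbf{III. Plane waves.} For a constant $q\ne-1$,
\begin{equation*}
f=e^{(1+q)\dot\sigma y/3}F(x+qy+\sigma,\tau),\qquad (1+q)F_\tau=2qF_{zz}.
\end{equation*}

\noindent\textbf{IV. Single fronts.} For $F(z)=e^{k_1z}+e^{k_2z}$ with $k_1\neq k_2$, or $F(z)=ze^{k_1z}$ with $k_2=k_1$,
\begin{equation*}
f=\exp\left(\frac{(y+\psi)\dot\sigma-2(k_1+k_2)\psi}{3}\right)F(x+\psi+\sigma).
\end{equation*}

The three $y$-dependent solutions of \cite{BB} all lie in family IV. The two with a pole have $F=z$, with $\psi=-y\sin y-\cos y$ and $\psi=-y$ respectively. The kink has $k_1=0$, $k_2=1/(2\nu)$, $\psi=-y/2$ and $\dot\sigma=-1/\nu$.

\section{Singularity analysis and classification of solutions of the $(2+1)$-dimensional Burgers equation}\label{sec3}

\begin{theorem}\label{main}
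Let $\Delta\subset\CC$ be a disc. Let $f$ be a solution of the form \eqref{class} whose coefficients are holomorphic for $(y,\tau)\in\CC\times\Delta$, and suppose that $u$ is not constant. Then over some bidisc in $\CC\times\Delta$, and up to a factor depending only on $\tau$, the function $f$ belongs to one of the families I--IV.
\end{theorem}

The formula on the bidisc determines $u$ everywhere by analytic continuation. In the proof we shrink $\Delta$ whenever convenient. We call $f$ \emph{rigid} if $W_{xy}=q(y,\tau)W_{xx}$ over some bidisc, for some function $q$.

The proof studies the residues of $A$ at the complex zeros of $f$. If they all equal one constant, we recover the system \eqref{system}. In every other case we show that $f$ is rigid, and rigid solutions lie in III or IV.

\subsection{Zeros and irreducible factors of $f$}

\begin{lemma}\label{laurent}
Suppose that $f=z^m\exp(W_0+W_1z+\cdots)$ locally, where $z=x+\psi(y,\tau)$, $m\ge1$, and the $W_i$ depend on $(y,\tau)$. Put $q=\psi_y$, $\omega=\psi_\tau$ and $r=\omega+2W_1$. Then
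\begin{equation}\label{polar}
A=\frac{m(m-1)}{z^2}+\frac{mr}{z}+O(1).
\end{equation}
If $f$ is a solution, then
\begin{equation}\label{conditions}
(m-1)q=0,\qquad 3W_{0,y}=(1+3q)\omega-2qr,\qquad r_y=0 ,
\end{equation}
and for $m=1$ the functions $A-rW_x$ and $B-rDW$ have no pole at $z=0$.
\end{lemma}

\begin{proof}
We have $W_x=m/z+W_1+O(z)$, $W_y=qW_x+W_{0,y}+O(z)$ and $W_\tau=\omega W_x+O(1)$. This gives \eqref{polar} and
\[
B=(1+3q)\frac{m(m-1)}{z^2}+\frac{m\left[(1+3q)(r-\omega)+3W_{0,y}\right]}{z}+O(1).
\]
By \eqref{key},
\[
\cE=\frac{4qm(m-1)}{z^3}+\frac{m\left[3W_{0,y}-(1+3q)\omega+2qr\right]}{z^2}+\frac{mr_y}{z}+O(1).
\]
For a solution, $\cE$ is independent of $x$, so \eqref{conditions} holds. For $m=1$ the residue of $B$ is then $(1+q)r$, which is that of $rDW$.
\end{proof}

\paragraph{The algebraic setting.}
Let $\gamma_1,\dots,\gamma_d$ be a basis of the additive group generated by the $k_i$, and put $X_i=e^{\gamma_ix}$. The ring $\cR=\CC[x,X_1^{\pm1},\dots,X_d^{\pm1}]$ is the coordinate ring of the group $G=\CC\times(\CC^*)^d$. We regard its elements both as functions on $G$ and as functions of $x$, through
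\[
\epsilon(x)=(x,e^{\gamma_1x},\dots,e^{\gamma_dx}).
\]
The functions $x^ne^{kx}$ are linearly independent, so the image under $\epsilon$ of any nonempty open set is Zariski dense in $G$. The translation $T_\chi$ by $\chi\in G$ is an automorphism of $\cR$ commuting with $\partial_x$. Hence every $T_\chi f$ is again a solution. By Hadamard's factorization theorem, a nonunit of $\cR$ has a zero $x\in\CC$.

Let $\cM$ be the field of meromorphic functions on $\CC\times\Delta$, and let $K$ be its algebraic closure. The derivations $\partial_y,\partial_\tau$ extend uniquely to $K$. We factor $f$ in the factorial ring $K\otimes\cR$. It is not a unit, since $u$ is not constant.

A point $(y,\tau)$ is \emph{general} if it lies outside a suitable proper analytic subset. Near such a point we choose a holomorphic branch of the finitely many elements of $K$ in use. By the Bertini--Noether theorem \cite{FJ}, absolute irreducibility is preserved by general specialization. So an irreducible factor $f_*$ defines an irreducible hypersurface $Z(y,\tau)\subset G$. A rational function on $\{f_*=0\}$ lies in $K$ exactly when it is constant on the general $Z(y,\tau)$, since both conditions say that its differential along the hypersurface vanishes.

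Call a quotient of elements of $K\otimes\cR$ \emph{balanced} if the degrees of its numerator in each of $x$, $X_i$, $X_i^{-1}$ are at most those of its denominator. Balanced quotients form a $K$-algebra that is closed under $\partial_x,\partial_y,\partial_\tau$ and contains all logarithmic derivatives. In particular $A$ and $B$ are balanced. Comparison of degrees shows that
\begin{equation}\label{balanced}
\text{a balanced quotient with no poles on $G$ belongs to $K$.}
\end{equation}
For example, an irreducible $f_*$ cannot divide $f_{*,x}$, for it would then be a single exponential. So at a general $\chi\in Z(y,\tau)$, Lemma~\ref{laurent} applies to the zero $x=0$ of $T_\chi f$. There $m$ is the multiplicity of $f_*$ in $f$, $q=f_{*,y}/f_{*,x}$ and $\omega=f_{*,\tau}/f_{*,x}$.

We call $f_*$ \emph{straight} if its slope $q$, a rational function on $\{f_*=0\}$, lies in $K$ and satisfies $q_y=0$. Otherwise we call $f_*$ \emph{curved}.

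\begin{lemma}\label{curved}
A curved factor of a solution is simple. Its residue $r=(f_\tau+f_{xx})/f_x$, restricted to $\{f_*=0\}$, lies in $K$ and satisfies $r_y=0$.
\end{lemma}

\begin{proof}
By \eqref{conditions}, a multiple factor has $q=0$ and is straight. Let $f_*$ be simple. If $r\in K$, then $r_y=0$ by \eqref{conditions}. We assume $r\notin K$, so that $d\ge1$, and show that $f_*$ is straight.

Fix a general $(y_0,\tau)$ and omit $\tau$ from the notation. Let $O$ be a small connected open subset of $Z(y_0)$ on which $f_x\ne0$. For $\chi\in O$ and $y$ near $y_0$, let $x=s(\chi,y)$ be the zero of $T_\chi f$ with $s(\chi,y_0)=0$. Put $\chi_y=\chi\,\epsilon(s(\chi,y))\in Z(y)$. By \eqref{conditions}, the pair $(\chi,\chi_y)$ belongs to
\[
Y=\{(\chi,\chi')\in Z(y_0)\times Z(y):\ f_x\neq0\text{ at both points},\ r(\chi,y_0)=r(\chi',y)\}.
\]
Since $r$ is not constant on $Z(y_0)$, we have $\dim Y\le 2d-1$. Consider the map $Y\to G$, $(\chi,\chi')\mapsto\chi^{-1}\chi'$. The points of its image with fibres of dimension at least $d-1$ lie in a subvariety of dimension at most $d<\dim G$.

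If $s(\cdot,y)$ were not constant on $O$, it would take an open set of values, each on a set of dimension $d-1$. The subvariety would then contain the image of an open set under $\epsilon$, which is impossible. So $s$ is independent of $\chi$. Since $q=-s_y$, we get $q\in K$.

Along a zero we have $\omega_y=q_\tau$, so $\omega(\chi_y,y)-\omega(\chi,y_0)$ is independent of $\chi$. Also $e^{W_0}=f_x(\chi_y,y)$. Integrating the second relation in \eqref{conditions}, we find
\[
3\ln\frac{f_x(\chi_y,y)}{f_x(\chi,y_0)}=\omega(\chi,y_0)\int_{y_0}^y(1+3q)\,dy-2r(\chi,y_0)\int_{y_0}^yq\,dy+c(y).
\]
The right side and its exponential are both rational functions of $\chi\in Z(y_0)$. Such a function is constant. Otherwise its differential would have a pole of order at least two on a normal projective model, whereas a logarithmic differential has only simple poles.

Differentiating in $y$, we see that $(1+3q(y))\omega(\chi,y_0)-2q(y)r(\chi,y_0)$ is independent of $\chi$. Two different values of $q$ would make $r$ constant. Hence $q_y=0$.
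\end{proof}

An element of $K$ annihilated by $\partial_y$ has a minimal polynomial whose coefficients depend only on $\tau$. Shrink $\Delta$ so that the slopes of the straight factors, and the distinct residues $\rho_1,\dots,\rho_J$ of the curved factors, are bounded holomorphic functions of $\tau$, with $\rho_i(\tau)\ne\rho_j(\tau)$ for $i\ne j$. Write
\begin{equation}\label{factor}
f=c(y,\tau)\,g_0g_1\cdots g_J .
\end{equation}
Here $g_0$ collects the straight factors with their multiplicities, and $g_j$ collects the curved factors with residue $\rho_j$. A monomial in the $X_i$ is absorbed in one of the nonunit factors.

Automorphisms of $K$ over $\cM$ commute with the derivations and preserve these groups of factors. So the $g_j$ can be taken with coefficients in $\cM$. Every divisor on $\CC\times\Delta$ is principal, so we can make the coefficients of each $g_j$ holomorphic with only isolated common zeros. Then $c$ is holomorphic too. By Lemmas~\ref{laurent} and~\ref{curved},
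\begin{equation}\label{partial}
A=A_0+\sum_{j=1}^J\rho_j\frac{g_{j,x}}{g_j},
\end{equation}
where $A_0$ is balanced and $A_0g_0\in\cM\otimes\cR$.

\paragraph{Separation of zeros.}
Let $\|h\|$ be the sum of the absolute values of the coefficients of $h\in\cR$. All exponential polynomials below lie in fixed finite-dimensional subspaces of $\cR$ that are invariant under $\partial_x$ and all $T_\chi$. On such spaces, compactness of the unit spheres gives
\begin{equation}\label{norm}
C^{-1}\|h_1\|\,\|h_2\|\le\|h_1h_2\|\le\|h_1\|\,\|h_2\|,\qquad \|h_x\|\le C\|h\| .
\end{equation}

\begin{lemma}\label{separation}
Let $h_n(x,\tau)$ be nowhere zero holomorphic maps from $\Delta$ to one such space. Suppose that $\min_{\lambda\in\CC}\|h_{n,\tau}-\lambda h_n\|\le C\|h_n\|$ for all $n$ and $\tau$. Let $\tau_0\in\Delta$.

\emph{(a)} After multiplication by nonvanishing holomorphic functions of $\tau$, a subsequence converges near $\tau_0$ to a holomorphic $h$ with $h(\cdot,\tau_0)\not\equiv0$.

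\emph{(b)} Suppose that on a fixed neighbourhood of $(0,\tau_0)$ each $h_n$ is a product of two holomorphic factors with no common zero, and that the residues in $x$ of $A_n=(h_{n,\tau}+h_{n,xx})/h_n$ are uniformly bounded there. Then the two factors cannot both have zeros that lie on $\tau=\tau_0$ and tend to $x=0$.
\end{lemma}

\begin{proof}
(a) The maps $\tau\mapsto[h_n]$ into projective space have uniformly bounded Fubini--Study derivatives. Apply the Arzel\`a--Ascoli theorem, and normalize to $1$ a coordinate that is nonzero for the limit at $\tau_0$. This does not change the polar parts of $A_n$.

(b) Suppose that they do. Take the subsequence from (a) and a small bidisc about $(0,\tau_0)$ such that $h\neq0$ when $x$ is on its boundary circle. The zeros of the two factors in this bidisc define two monic polynomials in $x$, of bounded degree and with bounded holomorphic coefficients. We may assume that both converge. Their resultants have no zeros and tend to $0$ at $\tau_0$. By Hurwitz's theorem, the limit polynomials have a common root for every $\tau$.

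Choose $\tau_1$ near which the zeros of $h$ and of each $h_n$ are holomorphic in $\tau$ with constant multiplicities. Only countably many values are excluded. Let $\xi$ be a common root at $\tau_1$, of multiplicity $M$ in $h$. For large $n$ it splits into at least two distinct zeros $\xi_i$ of $h_n$, with multiplicities $m_i$ adding up to $M$, and $\xi_i\to\xi$.

Integrate $(x-\xi)A_n$ around a small circle centred at $\xi$ and let $n\to\infty$. By \eqref{polar} and the bound on the residues, $\sum m_i(m_i-1)\to M(M-1)$. This is impossible, because $M(M-1)-\sum m_i(m_i-1)=\sum_{i\ne j}m_im_j\ge2$.
\end{proof}

\begin{lemma}\label{bounded}
Fix $\delta>0$, $n\ge1$ and a finite-dimensional space of entire functions. Then $(\partial_x^n\ln h)(0)$ is bounded on the set of its elements $h$ that have no zero in $|x|<\delta$.
\end{lemma}

\begin{proof}
By Hurwitz's theorem this set is closed in the projectivized space, and so it is compact. The function in question is continuous on it.
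\end{proof}

\subsection{Reduction to the four families}

The first three cases below cover all factorizations \eqref{factor}. Each ends in family I or II, or shows that $f$ is rigid. The fourth case treats rigid solutions.

\subsubsection{Case: $f$ has a straight factor}

Let $f_*$ be straight with slope $q(\tau)$, and put $\nabla=\partial_y-q\partial_x$. Then $f_*$ divides $\nabla f_*$, so $\nabla f_*/f_*\in K$ by \eqref{balanced}. Up to a factor independent of $x$, the function $f_*$ thus depends locally only on $x+qy$ and $\tau$. After shrinking $\Delta$, we find a holomorphic $\zeta(\tau)$ such that
\[
f=z^m\hat f,\qquad z=x+q(\tau)y-\zeta(\tau),\qquad m\geq1,
\]
where $\hat f$ is holomorphic on $\CC^2\times\Delta$ and $\hat f|_{z=0}\not\equiv0$.

Choose $y_0$ and shrink $\Delta$ again so that, at $y=y_0$, the function $\hat f|_{z=0}$ and the leading coefficients of all $p_i$ are bounded away from zero. We may also assume that all coefficients of $f$ and $f_\tau$ are bounded there.

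\emph{Step 1. No other zero meets $z=0$.} By \eqref{conditions}, the quantity $r$ on this surface is a holomorphic function of $\tau$ alone, and $v=\hat f|_{z=0}$ satisfies
\[
3v_y=\left[(1+3q)(\dot qy-\dot\zeta)-2qr\right]v .
\]
Hence $v$ has no zero in $\CC\times\Delta$. In particular $f(\cdot,y,\tau)$ never vanishes identically, so $A_0g_0$ has holomorphic coefficients. Moreover all straight factors have the same slope $q$, because zero surfaces with different slopes would intersect.

\emph{Step 2. A uniform estimate.} We claim that
\begin{equation}\label{estimate}
\min_{\lambda\in\CC}\|T_\chi(f_\tau-\lambda f)\|\le C\|T_\chi f\|\qquad\text{for all }\chi,\ y,\ \tau .
\end{equation}
At $y=y_0$ our choices give
\[
\|p_{i,\tau}(\cdot+s)\|\le C(1+|s|)^{\deg p_i}\le C'\|p_i(\cdot+s)\|\qquad(s\in\CC),
\]
and so $\|T_\chi(Af)\|\le C\|T_\chi f\|$. From \eqref{partial} and \eqref{norm} we obtain
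\begin{equation}\label{estimate0}
\|T_\chi(A_0g_0)\|\le C\|T_\chi g_0\|\qquad\text{at }y=y_0,\text{ for all }\chi,\ \tau .
\end{equation}

At a general point of any straight factor, $A_0$ has the polar part \eqref{polar}. The operator $\nabla$ annihilates this polar part, because $r_y=0$. By \eqref{balanced}, $\nabla A_0$ is independent of $x$, and so is $\nabla g_0/g_0$. Thus at any $y$ the functions $g_0$ and $A_0$ arise from those at $y_0$ by the shift $x\mapsto x+q(y-y_0)$, up to a scalar factor in $g_0$ and an additive scalar $\lambda$ in $A_0$. Therefore \eqref{estimate0} holds for all $y$, with $A_0-\lambda$ in place of $A_0$ and the same $C$. Now \eqref{partial} and \eqref{norm} give \eqref{estimate}.

\emph{Step 3. The slope is constant.} For $\tau_0\in\Delta$ and any sequence $y_n$, Lemma~\ref{separation} applies to
\[
h_n(x,\tau)=f\bigl(x+\zeta(\tau_0)-q(\tau_0)y_n,\,y_n,\,\tau\bigr).
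\]
Take $y_n=n$ and $\tau=\tau_0+s/n$ with $s\in\CC$. The zero $z=0$ of $h_n$ tends to $x=-\dot q(\tau_0)s$. If $\dot q(\tau_0)\ne0$, the limit $h(\cdot,\tau_0)$ vanishes identically, contrary to part (a). So $q$ is constant.

\emph{Step 4. Rigidity.} In the coordinates $(z,\tau)$ the zero set of $g_0$ does not depend on $y$, and near $(0,\tau_0)$ it is just $z=0$. The residue of $A$ at $z=0$ is $mr(\tau)$. At any other pole in this neighbourhood it is $\sum_{j\geq1}\rho_j\operatorname{ord}g_j$, by \eqref{partial}. Orders of zeros are bounded on our finite-dimensional spaces, so all these residues are bounded uniformly in $y$.

Apply Lemma~\ref{separation}(b) to the factors $z^m$ and $\hat f$, for arbitrary sequences $y_n$. It gives $\delta>0$ such that $\hat f\ne0$ for $|z|<\delta$, $\tau=\tau_0$ and all $y\in\CC$. By Lemma~\ref{bounded}, each $\partial_z^n\ln\hat f|_{z=0}$ with $n\geq1$ is a bounded entire function of $y$, and so is constant. Since $\tau_0$ is arbitrary, $W_x$ depends only on $z$ and $\tau$. Hence $f$ is rigid.

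\subsubsection{Case: all factors are curved and $J\ge2$}

When there is no straight factor, Lemma~\ref{laurent} and \eqref{balanced} give $U,V\in\cM$ such that
\begin{align}
f_\tau+f_{xx}&=Vf+\sum_{j=1}^J\rho_j\,g_{j,x}\,\frac{f}{g_j},\label{first}\\
f_{xx}+3f_{xy}&=Uf+\sum_{j=1}^J\rho_j\,(Dg_j)\,\frac{f}{g_j}.\label{second}
\end{align}
These identities show that $U$ and $V$ are holomorphic wherever $f(\cdot,y,\tau)\not\equiv0$. They also hold for all translates. Put $g=g_1\cdots g_J$. Call $y$ \emph{admissible} if $g(\cdot,y,\tau)\not\equiv0$ for every $\tau\in\Delta$. All but countably many $y$ are admissible.

\emph{Step 1. For admissible $y$, no two of the $T_\chi g_j$ have a common zero $(x,\tau)$.} We omit $T_\chi$ from the notation. Shrink $\Delta$ so that $c(\cdot,\tau)$ never vanishes identically. Near a general point of the curve $c=0$, the function $c$ is a unit times $(y-y_*(\tau))^e$ with $e\ge1$. Where $g\neq0$, the only singular term of $\partial_x\cE$ is then $-3e(\ln g)_{xxx}/(y-y_*)$. So $(\ln g)_{xxx}=0$ on this curve. By continuity, $g$ has no zero in $x$ over any point with $c=0$ and $g(\cdot,y,\tau)\not\equiv0$.

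A common zero of two factors therefore lies over a point where $c\ne0$ and $U,V$ are holomorphic. It belongs to an analytic curve of common zeros in $(x,y,\tau)$-space. If $y$ were constant on this curve, $f$ would have a multiple zero persisting in $\tau$. Then $A$ would have a double pole by \eqref{polar}, which \eqref{first} forbids. So near a general point the curve is $x=\xi(y)$, $\tau=\theta(y)$.

Use the coordinates $z=x-\xi(y)$, $s=\tau-\theta(y)$ and $y$, with weights $1$, $2$ and $0$. The old $\partial_y$ becomes $\partial_y-\xi'\partial_z-\theta'\partial_s$. Let $P_j$ be the part of lowest weight of $g_j$. Then $P=c|_{s=0}\prod P_j$ is that of $f$, and we denote its weight by $n$. At least two of the $P_j$ have positive weight.

The terms of weight $n-2$ in \eqref{first} give $P_s+P_{zz}=0$. So $P$ is a function of $y$ times the heat polynomial $H_n=e^{-s\partial_z^2}z^n$. Since $H_1=z$ and $H_2=z^2-2s$ are irreducible, $n\ge3$. The terms of weight $n-3$ in \eqref{second} give $\theta'P_{zzz}=0$, so $\theta$ is constant. Those of weight $n-2$ then give $(1-3\xi')P_{zz}=0$, so $\xi'=1/3$.

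In the new coordinates the operator on the left of \eqref{second} is now $3\partial_z\partial_y$, and $D=\frac23\partial_z+\partial_y$. The right sides of \eqref{first} and \eqref{second} have weight at least $n-1$. Their parts of weight $n-1$ are $Q$ and $\frac23Q$, where
\[
Q=P\sum_j\rho_j(\theta)\frac{P_{j,z}}{P_j}.
\]
Apply $3\partial_z\partial_y$ to \eqref{first} and $\partial_s+\partial_z^2$ to \eqref{second}. The left sides agree, and the terms of weight $n-3$ on the right give $Q_s+Q_{zz}=0$. Hence $Q=\lambda(y)P_z$, that is,
\[
\sum_j\bigl(\rho_j(\theta)-\lambda\bigr)\frac{P_{j,z}}{P_j}=0 .
\]
For $s\neq0$ the polynomial $H_n$ is a rescaled Hermite polynomial and has simple roots. It is monic in $z$, so each $P_j$ of positive weight has one of these roots. Taking residues gives $\rho_j(\theta)=\lambda$ for two different $j$. This is a contradiction.

\emph{Step 2. Rigidity.} Put $\tilde g=g_2\cdots g_J$. For admissible $y$, Eq.~\eqref{first} says that
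\[
g_\tau+g_{xx}-\sum_j\rho_jg_{j,x}\,g/g_j
\]
is a scalar multiple of $g$. By \eqref{norm} and Step 1, every sequence $T_{\chi_n}g(\cdot,y_n,\cdot)$ with $y_n$ admissible satisfies the hypotheses of Lemma~\ref{separation}(b), with the factors $T_{\chi_n}g_1$ and $T_{\chi_n}\tilde g$. So for each $\tau$ there is $\delta>0$ such that $T_\chi\tilde g$ has no zero in $|x|<\delta$ whenever $y$ is admissible and $g_1(\chi,y,\tau)=0$. By Lemma~\ref{bounded}, each $\partial_x^n\ln\tilde g$ with $n\geq1$ is bounded on the hypersurface $\{g_1=0\}\subset G$, uniformly in admissible $y$.

Let $f_*$ be an irreducible factor of $g_1$. A bounded rational function on an irreducible variety is constant. So the restriction of $\partial_x^n\ln\tilde g$ to $\{f_*=0\}$ is an element $\beta_n\in K$. For fixed general $\tau$, all branches of $\beta_n$ are bounded in $y$. By Liouville's theorem the coefficients of its minimal polynomial over $\cM$ are independent of $y$. Thus $\partial_y\beta_n=0$.

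Let $x_1(y,\tau)$ be a local holomorphic zero of $f_*$. The Taylor coefficients in $z$ of $(\ln\tilde g)_x(x_1+z,y,\tau)$ are $\beta_{n+1}/n!$, so this function is independent of $y$. This is the first of the identities
\[
(\ln\tilde g)_{xy}=-x_{1,y}(\ln\tilde g)_{xx},\qquad (\ln g_1)_{xy}=-x_{2,y}(\ln g_1)_{xx}.
\]
The second, where $x_2$ is a local zero of $\tilde g$, follows by exchanging $g_1$ and $\tilde g$. The double pole of the first identity at $x=x_2$ gives $x_{1,y}=x_{2,y}$. Adding the two identities shows that $f$ is rigid.

\subsubsection{Case: all factors are curved and $J=1$}

Write $\rho=\rho_1$. After a change of $U$, Eqs.~\eqref{first} and \eqref{second} say that $f$ is annihilated by
\[
\partial_\tau+\partial_x^2-\rho\,\partial_x-V\qquad\text{and}\qquad \partial_x^2+3\partial_x\partial_y-\rho D-U .
\]
Their commutator also annihilates $f$, which gives
\[
\dot\rho\,(f_x+f_y)=3V_yf_x-(\rho V_y+U_\tau)f .
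\]
If $\dot\rho\not\equiv0$, divide by $f$ and differentiate in $x$ to see that $f$ is rigid.

Otherwise $\rho=3a$ is constant. Since $f_x/f$ depends on $x$, we get $V_y=U_\tau=0$. Work over a bidisc where $U$ and $V$ are holomorphic, and multiply $f$ by $\exp(-\int V\,d\tau)$. The result satisfies \eqref{system} with $3b'=U+2a^2$. Each of its terms $pe^{kx}$ satisfies \eqref{system} separately. Let $n=\deg p$.

If $k\ne a$, the operator $\partial_x-a$ is invertible on the span of $e^{kx},\dots,x^ne^{kx}$. On this span \eqref{system} is a pair of linear ordinary differential systems in $\tau$ and $y$, so a solution is determined by its value at one point $(y,\tau)$. Hence $pe^{kx}$ is a linear combination of $E,\partial_kE,\dots,\partial_k^nE$. If no $k_i$ equals $a$, then $f$ is in family I.

If $k=a$ occurs, the left side of the second equation in \eqref{system} lowers the degree of $p$. So $b'=0$, and we take $b=0$. The function $(\partial_x-a)(pe^{ax})$ satisfies the first equation and is annihilated by $\partial_x+3\partial_y-2a$. As before, it is a linear combination of the $(\partial_k^jE)(a)$. Since
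\[
(\partial_x-a)(\partial_k^{j+1}E)(a)=(j+1)(\partial_k^jE)(a),
\]
the term $pe^{ax}$ is such a combination plus $c_0(y,\tau)e^{ax}$. The first equation gives $c_0=\phi(y)e^{2a^2\tau}$. For $b=0$, every $\partial_k^jE$ is $e^{2ay/3}$ times a function of $x-y/3$ and $\tau$. So $f$ is in family II.

\subsubsection{Case: $f$ is rigid}

Over a bidisc we have $W_y=q(y,\tau)W_x+l(y,\tau)$ with $q$ and $l$ holomorphic. Integration in $y$ gives $f=e^{\Lambda}F(x+\psi,\tau)$, where $\psi=\int_{y_0}^yq\,dy$, $\Lambda=\int_{y_0}^yl\,dy$ and $F=f|_{y=y_0}$. At a zero of $F$, the condition $r_y=0$ reads $\psi_{y\tau}=0$. So $\psi=\psi(y)$, and $f$ has the form \eqref{profile}. The quotient in \eqref{profileE} is affine in $z$ and balanced, so it is independent of $z$. Thus for each $(y,\tau)$,
\begin{equation}\label{rigid}
(1+q)F_\tau-2qF_{zz}-3lF_z\in\CC F .
\end{equation}

Suppose that $q$ is a constant other than $-1$. Since $F$ and $F_z$ are linearly independent, \eqref{rigid} forces $l=l(\tau)$. A shift of $z$ by $\sigma(\tau)$, with $(1+q)\dot\sigma=3l$, removes the term in $F_z$. A factor depending on $\tau$ removes the multiple of $F$. This gives family III.

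Suppose instead that $q\equiv-1$ or that $q$ is not constant. Then $F_{zz}$ lies in the span of $F$ and $F_z$. This is immediate for $q\equiv-1$. Otherwise it follows by eliminating $F_\tau$ between two values of $y$ with different $q$. On a smaller disc, therefore, $F=c_0(\tau)F_0(z+\sigma(\tau))$, where $F_0$ is one of the two profiles in family IV. Modulo $F$ we have $F_\tau\equiv\dot\sigma F_z$ and $F_{zz}\equiv(k_1+k_2)F_z$. So \eqref{rigid} becomes
\[
3l=(1+q)\dot\sigma-2(k_1+k_2)q,
\]
which is family IV. This completes the proof of Theorem~\ref{main}.\hfill$\square$

\subsection{New solitary wave solutions of Eqs.~\eqref{new} and \eqref{pot}}

\subsubsection{Webs of kinks}

In family I take a real $a\ne0$ and $b=2a^2y/3$, so that $E(0)=1$. For any $n$, any $c_i>0$ and any distinct positive $k_i\ne a$, we obtain
\begin{equation}\label{web}
u=-\frac{\nu}{2}\,\frac{\sum_{i=1}^nc_ik_ie^{\theta_i}}{1+\sum_{i=1}^nc_ie^{\theta_i}},\qquad
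\theta_i=k_ix+k_i(3a-k_i)\left(\frac{y}{3(k_i-a)}+\frac{\nu t}{2}\right).
\end{equation}
This function is smooth and bounded on $\RR^3$. Since $w_y\to0$ as $x\to-\infty$, it solves Eq.~\eqref{new} itself. Its kinks lie along the lines where two terms of $f$ dominate equally. The spatial wave vectors $(k,l)$ of the $n+1$ terms lie on the hyperbola $(k-a)(k+3l-2a)=2a^2$, so no three are collinear. Hence for $n\geq2$ the kinks have different directions and meet at junctions.

For $n\ge3$ these solutions cannot be obtained by reduction under the symmetries of \cite{BB}. Those symmetries all have the form
\[
(a_1x+F_1(t))\partial_x+(a_1y+a_2)\partial_y+(2a_1t+a_3)\partial_t+\bigl((x+y/3)F_1'(t)+F_2(t)\bigr)\partial_w .
\]
Invariance of $w$ is a linear equation for $f$, which must hold term by term. The term $1$ gives $F_1'=F_2=0$. The other terms give $a_1=0$ and
\[
3(k_i-a)F_1+(3a-k_i)\left(a_2+\tfrac32\nu a_3(k_i-a)\right)=0 .
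\]
A polynomial in $k$ of degree at most two with three roots vanishes identically. Setting $k=a$ gives $a_2=0$, and then $F_1=a_3=0$.

\subsubsection{Solutions that are regular for all time}

\begin{corollary}
Let $f$ be a solution of the form \eqref{class} with coefficients entire in $(y,t)$, and let $f>0$ on $\RR^3$. Then either $u_y\equiv0$, or all $k_i$ are real and all $p_i$ are independent of $x$ and nonnegative for real $(y,t)$. In the second case $u_x\le0$.
\end{corollary}

\begin{proof}
Assume $u_y\not\equiv0$ and apply Theorem~\ref{main}. In family IV, $f$ is $c_1e^{k_1x}+c_2e^{k_2x}$ or $(c_1+c_2x)e^{k_1x}$, and the claim follows directly from positivity on the real line.

In the other families
\[
f_\tau=\kappa f_{xx}+\lambda(\tau)f_x+\mu(y,\tau)f
\]
with a real constant $\kappa\ne0$. In I and II we have $\kappa=-1$ and $\lambda=3a$, which is real because $f$ is real and $W_{xx}\not\equiv0$. In III the constant $q=W_{xy}/W_{xx}$ is real and nonzero, $\kappa=2q/(1+q)$, and $\lambda=3(W_y-qW_x)/(1+q)$. By analytic continuation the equation holds on $\RR^3$, with $\lambda$ and $\mu$ real analytic.

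For fixed real $y$, a shift of $x$ and a positive factor, both depending on $\tau$, remove $\lambda$ and $\mu$. Widder's theorem \cite{Widder} states that a nonnegative solution of $F_s=F_{xx}$ on $\RR\times(-\infty,s_0)$ equals $\int_\RR e^{kx+k^2s}\,d\alpha(k)$ for a nonnegative measure $\alpha$. Apply it with $s=\kappa\tau$. A fixed nonzero polynomial in $\partial_x$ annihilates $f$, so $\alpha$ is supported on its real roots. This gives the stated form of $f$. Finally $ff_{xx}\ge f_x^2$ by the Cauchy--Schwarz inequality, so $u_x\leq0$.
\end{proof}

Within this class, therefore, there is no $y$-dependent bright soliton, breather, lump or wave periodic in $x$ that stays regular for all time.

\subsubsection{Collapsing lumps}

Lumps do exist on a half-line of time. Family II with $a=0$ contains $f=y^2+z^2-\nu t$, where $z=x-y/3$. It gives the solution
\[
u=-\frac{\nu z}{y^2+z^2-\nu t}
\]
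of Eq.~\eqref{new}, which is regular for $t<0$ and collapses at $t=0$. A variant shows that the Cauchy problem is ill-posed in $H^s(\RR^2)$ for every $s>1$.

\begin{corollary}
There are times $t_n\to0^+$ and smooth solutions $u_n$ of Eq.~\eqref{new} on $0\le t<t_n$ with the following properties. For every $s\geq0$ we have $u_n\in C([0,t_n);H^s(\RR^2))$ and $\|u_n(0)\|_{H^s}\to0$. For each $n$, $\|u_n(t)\|_{L^\infty}\to\infty$ as $t\to t_n$.
\end{corollary}

\begin{proof}
In family II take
\[
f=R-2\tau-e^{n^2\tau-n}\cos nz,\qquad R=n(1+y^4)+z^2,\qquad z=x-y/3,\qquad n\geq1 .
\]
The minimum of $f$ over the plane is attained at the origin and equals $n-2\tau-e^{n^2\tau-n}$. It reaches zero at a time $\tau_n\in(0,2/n)$. Put $t_n=2\tau_n/\nu$. For $\tau<\tau_n$ we have $W_y\to0$ and $W_{xy}=O(x^{-2})$ as $x\to-\infty$, so Eq.~\eqref{new} holds.

At $\tau=0$ we have $f\ge R/2$. For every spatial derivative $\partial^\gamma$ we also have $|\partial^\gamma f|\le C_\gamma R$ and $|\partial^\gamma f_x|\le C_\gamma R^{1/2}$, uniformly in $n$. Hence $|\partial^\gamma u_n(0)|\le C_\gamma R^{-1/2}$. Since
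\[
\iint\frac{dx\,dy}{R}=\frac{\pi}{\sqrt n}\int\frac{dy}{\sqrt{1+y^4}},
\]
we get $\|u_n(0)\|_{H^s}=O(n^{-1/4})$. The same bounds hold, with other constants, on compact subintervals of $[0,\tau_n)$, and they give continuity in $H^s$. Finally $\int_0^1W_x(x,0,\tau)\,dx=\ln f(1,0,\tau)-\ln f(0,0,\tau)\to\infty$ as $\tau\to\tau_n$.
\end{proof}

\subsubsection{A solution outside the four families}

In Theorem~\ref{main}, entire dependence on $y$ cannot be weakened to real analyticity. Let $s>1$ be a solution of $s'=1-1/s$, which is analytic on the whole real line. Put
\[
f=(x^2+s^2)\,e^{x-s/3},\qquad s=s(y+\tau).
\]
Then
\[
A=1-\frac{s'}{3}+\frac{4x+2s}{x^2+s^2},\qquad A-B=\frac{2s'}{3}+\frac{2s'(x-2s)}{x^2+s^2},
\]
and \eqref{key} gives $\cE=-s''/3$. So $f$ is a solution. The residues of $A$ at $x=\pm is$ are $2\mp i$. They differ, so $f$ is not in I or II. The two zeros have different slopes, so $f$ is not in III or IV.

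\section{Conclusion}\label{sec4}

The identity \eqref{key} shows that the $(2+1)$-dimensional Burgers equation of \cite{BB} contains a linear system made of a heat equation and a telegraph equation. This system, the plane waves and the single fronts account for every Cole--Hopf solution \eqref{class} with coefficients entire in $y$ and analytic in $t$. The list extends the single kink of \cite{BB} to webs of any number of kinks. It also contains lumps whose collapse makes the Cauchy problem ill-posed, and it shows that the $y$-dependent solutions of this class that are regular for all time are multi-kinks. The theorem does not cover exponents $k_i$ that vary with $y$ and $t$, or coefficients that are only real analytic in $y$. The last example shows that the latter class contains further solutions.

\end{document}
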